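# Compressed-sensing quantum process tomography with and without one round of feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressed sensing is used to reconstruct a sparse process matrix $\chi$ from a small random part of the tomographic data. We study how much data this task needs on $n$ qubits, when $\chi$ has at most $k$ nonzero diagonal elements at unknown positions. For expectation values with error $\eta$, as recorded in NMR, we give a two-round protocol that uses $O(k(n+k)\log k)$ data points and polynomial time. It works in the Pauli-error basis and has an error bound that holds for every process. At inverse-polynomial accuracy the count is optimal up to logarithmic factors. Any protocol that fixes its configurations in advance needs at least $\eta^2 2^n/4$ data points, already for $k=2$. For single-shot experiments with product inputs and single-qubit measurements, we find the exact scaling of a fixed design: for each $k\ge2$, diamond-norm error $\varepsilon$ takes $\Theta(n^{\lfloor\log_2k\rfloor-1}/\varepsilon^2)$ runs. With two rounds, $\mathrm{poly}(k)/\varepsilon^2$ runs suffice, independently of $n$.

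## I. Introduction

Quantum process tomography (QPT) [1] returns the full process matrix of a gate, including the off-diagonal elements that describe coherent errors. Its cost is exponential in the number of qubits, and remains so for processes of low Kraus rank [2,3]. Compressed sensing (CS) aims to remove this cost when the process matrix is sparse [4–6]. Shabani *et al.* [5] argued from the restricted isometry property (RIP) that $O(sn)$ random configurations determine a matrix with $s$ nonzero elements. Gaikwad, Arvind and Dorai [7] applied the method to two- and three-qubit NMR gates. They obtained fidelities above 0.9 with a data set about five to six times smaller than the full one, and found that the Pauli-error basis performs best.

Other methods treat related problems. Selective QPT estimates chosen elements and detects large diagonal ones [8], and the diagonal can be learned efficiently [9,10]. Pauli-sparse unitaries can be learned when entangling operations are allowed [11,12]. The closest results concern sparse Lindbladians [13–15] and sparse states [16]. Those protocols first locate the support and then choose further measurements, which leaves open whether the feedback is needed. Feedback is known to help in certain other learning problems [17,18]. To our knowledge, matching upper and lower bounds for a sparse process matrix have not been given.

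In this work we prove such bounds. For ensemble data, one round of feedback gives a nearly optimal number of data points, while every fixed design, including those of Refs. [5–7], needs exponentially many. For single-shot data with local operations, we determine the exponent of $n$ for fixed designs, and show that one round of feedback removes the dependence on $n$. All results are analytical.

Section II sets up the process matrix and the two kinds of data. Sections III A and III B treat ensemble data, and Sections III C and III D treat single-shot data. Section III E compares the results with earlier protocols, and Section IV concludes.

## II. QPT from reduced data

### A. The $\chi$ matrix and its shifted diagonals

Let $d=2^n$. Label the Hermitian Pauli strings by $u=(x,z)\in\mathbb F_2^{2n}$, with $P_u\propto X^xZ^z$ and $P_aP_u=(-1)^{[a,u]}P_uP_a$. For a process $\mathcal E$ with target gate $U$, write

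$$\mathcal E(\rho)=U\Lambda(\rho)U^\dagger,\qquad \Lambda(\rho)=\sum_{u,v}\chi_{uv}P_u\rho P_v .$$

Then $\chi$ is the process matrix in the Pauli-error basis $\{UP_u\}$. The choice $U=I$ gives the Pauli basis.

The matrix $\chi$ is positive with unit trace. Hence $p(u)=\chi_{uu}$ is a probability distribution, and

$$|\chi_{uv}|^2\le p(u)p(v).\tag{1}$$

Let $\mathcal C_k$ be the class of channels for which $p$ has at most $k$ nonzero values. Throughout, $k\ge2$. A process matrix with $s$ nonzero elements belongs to $\mathcal C_k$ for some $k$ with $k\le s\le k^2$. For a general channel, $t_k$ denotes the mass of $p$ outside its $k$ largest values.

We measure errors in the Frobenius norm of $\chi$ or in the diamond norm of $\Lambda$. By the triangle inequality,

$$\|\hat\Lambda-\Lambda\|_\diamond\le\sum_{u,v}|\hat\chi_{uv}-\chi_{uv}|.\tag{2}$$

For a shift $c\in\mathbb F_2^{2n}$, define

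$$f_c(a)=d^{-1}\mathrm{Tr}[P_cP_a\Lambda(P_a)],\qquad \mu_c(u)=\omega_{c,u}\,\chi_{u,u+c},$$

where $\omega_{c,u}=d^{-1}\mathrm{Tr}[P_cP_uP_{u+c}]$ is a known phase. In particular $\mu_0=p$. Since $P_aP_uP_a=(-1)^{[a,u]}P_u$ and distinct Pauli strings are orthogonal,

$$f_c(a)=\sum_u(-1)^{[a,u]}\mu_c(u).\tag{3}$$

Thus each shifted diagonal of $\chi$ is the Walsh transform of measurable quantities. This identity is known [8,13,14].

Draw $a$ uniformly. Choose a product Pauli eigenbasis of $P_a$, and let $\psi$ be a uniformly random state of that basis, with eigenvalue $\lambda=\pm1$. Then $\mathbb E[\lambda\psi\,|\,a]=P_a/d$, and inverting Eq. (3) gives

$$\mu_c(u)=\mathbb E\big[\lambda(-1)^{[a,u]}\,\mathrm{Tr}\big(P_cP_a\Lambda(\psi)\big)\big].\tag{4}$$

Equations (3) and (4) are linear in $\chi$ and hold for any matrix $\chi$.

### B. Compressed sensing and the two kinds of data

CS-QPT selects configurations at random and minimizes the $\ell_1$ norm of $\chi$ subject to the data and to physical constraints [5–7]. All configurations are selected before any result is seen. We call any such scheme a *one-round* protocol, whatever its design and estimator. In a *two-round* protocol, a second batch of configurations may depend on the results of the first.

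**Ensemble data.** A data point is a number within $\eta$ of $\mathrm{Tr}[O\mathcal E(\rho)]$, where $\rho$ is an $n$-qubit state and $O$ is Hermitian with $\|O\|\le1$. The errors are otherwise arbitrary. The real and imaginary parts of the line intensities in Ref. [7] have this form. This is also the statistical-query model of Ref. [19].

Replacing $O$ by $UOU^\dagger$, we may regard the data as values of $\mathrm{Tr}[O\Lambda(\rho)]$. The two inputs $(I\pm P_a)/d$ then give $f_c(a)$ to within $\eta$; for $a=0$ the input $I/d$ suffices. When $U$ is a Clifford gate, as are all the gates in Ref. [7], the observable $UP_{a+c}U^\dagger$ is a Pauli string up to sign.

**Single-shot data.** A run prepares a product state, applies $\Lambda$ once, and measures every qubit with a single-qubit POVM chosen before the run. All $n$ outcomes are recorded. If $U$ is entangling, access to $\Lambda$ means applying $U^\dagger$ before the readout.

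A protocol *learns* $\mathcal C_k$ with error $\varepsilon$ if it attains that error with probability at least $2/3$, for every channel in $\mathcal C_k$ and all admissible data errors.

## III. Protocols and their limits

### A. Two-round QPT from ensemble data

**Theorem 1.** *Let $k\eta\le1$. There is a two-round protocol that uses $O(k(n+k)\log k)$ data points and $\mathrm{poly}(n,k)$ classical time. For every channel, with probability at least $0.88$, it returns a matrix $\hat\chi$ with $O(k^2)$ nonzero elements such that*

$$\|\hat\chi-\chi\|_F\le65\sqrt{t_k+k\eta}.$$

The first round uses Goldreich–Levin hashing [20], which has been applied to Pauli channels in Refs. [9,10]. The second round solves a small least-squares problem on each shifted diagonal.

*Proof. First round.* Choose $B=2^r$ with $8k\le B<16k$. Draw $a_1,\dots,a_r$ independently and uniformly, and put $h(u)=([a_1,u],\dots,[a_r,u])$. Let $v_1,\dots,v_{2n}$ be a basis of $\mathbb F_2^{2n}$. Measure $f_0(v_j+\sum_iy_ia_i)$ for all $j$ and all $y\in\mathbb F_2^r$. By Eq. (3), for each $\beta\in\mathbb F_2^r$,

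$$\frac1B\sum_y(-1)^{\beta\cdot y}f_0\Big(v_j+\sum_iy_ia_i\Big)=\sum_{u:\,h(u)=\beta}(-1)^{[v_j,u]}p(u),\tag{5}$$

and the left side is known to within $\eta$. For each $\beta$, interpret the $2n$ measured signs as $(-1)^{[v_j,u]}$ and propose the label $u$ that they determine.

Let $S$ contain the $k$ most probable labels, and fix $u\in S$ with $p(u)>\eta+t_k/k$. Any other label has the same hash as $u$ with probability $1/B$. So some other label of $S$ does with probability at most $k/B$. By Markov's inequality, the labels outside $S$ with this hash have mass above $t_k/k$ with probability at most $k/B$. If neither event occurs, $u$ fixes all the signs in Eq. (5) for $\beta=h(u)$. Thus $u$ is proposed with probability at least $3/4$.

Repeat this independently $\lceil8\ln(100k)\rceil$ times. Let $L$ contain the labels proposed in more than half of the repetitions. Then $|L|\le2B<32k$. By Hoeffding's inequality, $L$ contains every such $u$ with probability at least $0.99$. In that case the mass of $p$ outside $L$ is at most $2t_k+k\eta$. Writing $\chi_{\rm out}$ for the part of $\chi$ outside $L\times L$, Eq. (1) gives

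$$\|\chi_{\rm out}\|_F^2\le2(2t_k+k\eta).\tag{6}$$

*Second round.* For $c\in L+L$, put $L_c=\{u\in L:u+c\in L\}$, so that $\sum_c|L_c|=|L|^2$. Measure $f_c$ at

$$m_c=\lceil8|L_c|\ln(100|L|^2)\rceil$$

fresh uniformly random points $a_i$. Fit $\mu_c$ on $L_c$ by least squares, with design matrix $A_{iu}=(-1)^{[a_i,u]}$. Set all elements of $\hat\chi$ outside $L\times L$ to zero.

We use the matrix Chernoff bound [21]. If independent positive $\ell\times\ell$ matrices have norm at most $R$ and their sum has mean $mI$, then the sum has an eigenvalue below $m/2$ with probability at most $\ell e^{-m/(8R)}$. The rows of $A$ are isotropic and have squared norm $|L_c|$. Hence, with probability at least $0.99$, we have $A^TA\ge(m_c/2)I$ for all $c$.

The data differ from the fitted model by the measurement error and by

$$g_c(a)=\sum_{u\notin L_c}(-1)^{[a,u]}\mu_c(u).$$

The squared least-squares error for shift $c$ is therefore at most

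$$4\eta^2+\frac4{m_c}\sum_i|g_c(a_i)|^2 .$$

By Parseval's identity, $\sum_c\mathbb E_a|g_c(a)|^2\le\|\chi_{\rm out}\|_F^2$. By Markov's inequality, the sum of the empirical averages is at most ten times this bound with probability at least $0.9$. Adding the omitted elements and using Eq. (6),

$$\|\hat\chi-\chi\|_F^2\le4|L|^2\eta^2+41\|\chi_{\rm out}\|_F^2\le65^2(t_k+k\eta).$$

The two rounds use $O(kn\log k)$ and $O(k^2\log k)$ data points. $\square$

Replacing $\hat\chi$ by the nearest positive matrix cannot increase this error.

### B. Lower bounds for ensemble data

The next theorem shows that the feedback, the square root of $\eta$, and the number of data points in Theorem 1 are all needed. It allows entangled inputs and arbitrary observables on the $n$ qubits.

**Theorem 2.** *Let $0<\eta\le1$. Suppose that a protocol learns $\mathcal C_k$ with Frobenius error $\varepsilon$ from at most $m$ data points.*

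*(a) If it has one round and $\varepsilon\le1/2$, then $m\ge\eta^22^n/4$.*

*(b) For any number of rounds, if $\varepsilon\le\sqrt\eta/2$, then $m\ge\eta2^n/16$.*

*(c) For any number of rounds, if $k\le2^n$ and $\varepsilon<k^{-5/2}/2$, then $m=\Omega\big(k(n+k)/\log(2+1/\eta)\big)$.*

*Proof.* For (a) and (b), take the unitary channels generated by $e^{\pm i\theta P_u}$, with $u\ne0$. They lie in $\mathcal C_2$, and the two signs give process matrices at distance $\sqrt2\sin2\theta$. With $z_u=\mathrm{Tr}(OP_u\rho)$, the exact data point is

$$\cos^2\theta\,\mathrm{Tr}(O\rho)+\sin^2\theta\,\mathrm{Tr}(OP_u\rho P_u)\mp\sin2\theta\,\mathrm{Im}\,z_u.\tag{7}$$

Pauli orthogonality gives

$$\sum_u|z_u|^2=d\,\|\rho O\|_F^2\le d.\tag{8}$$

Choose $u$ and the sign uniformly, and fix the random seed of the protocol. Suppose that the data do not depend on the sign, except for a fraction $q$ of the labels. If the two matrices are more than $2\varepsilon$ apart, the success probability is at most $(1+q)/2$. So some seed must have $q\ge1/3$.

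(a) Take $\theta=\pi/4$. Whenever $|z_u|\le\eta$, let the data error cancel the last term of Eq. (7). By Eq. (8), this fails for at most $d/\eta^2$ labels per configuration. Hence $md/\eta^2\ge(d^2-1)/3\ge d^2/4$.

(b) Take $\sin\theta=\sqrt\eta/2$. The two matrices are then at least $\sqrt{3\eta/2}>2\varepsilon$ apart. Expression (7) is within $\eta/2+\sqrt\eta\,|z_u|$ of $\mathrm{Tr}(O\rho)$. Return $\mathrm{Tr}(O\rho)$ whenever $|z_u|\le\sqrt\eta/2$.

Consider the configurations that the protocol chooses when every answer is $\mathrm{Tr}(O\rho)$. By Eq. (8), each has $|z_u|>\sqrt\eta/2$ for at most $4d/\eta$ labels. For all remaining labels, the protocol receives exactly these answers for both signs. Hence $4md/\eta\ge d^2/4$. This is the usual form of a statistical-query argument [19].

(c) Round each exact value to the nearest multiple of $2\eta$. For a fixed seed, the protocol then has at most $(2+1/\eta)^m$ possible outputs. If $\mathcal C_k$ contains $K$ process matrices at pairwise distances above $2\varepsilon$, it follows that $(2+1/\eta)^m\ge2K/3$.

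The Pauli channels that are uniform on $k$ labels are at distance at least $\sqrt2/k$ from each other. They give $K=\binom{4^n}k\ge2^{nk}$.

Next choose $\ell$ with $4^\ell\le k<4^{\ell+1}$. Consider the channels on $\ell$ of the qubits with Choi states

$$4^{-\ell}\Big(I+16^{-\ell}\sum_{a,b\ne0}\xi_{ab}P_a\otimes P_b\Big),\qquad \xi_{ab}\in\{0,1\}.$$

These operators are positive and have maximally mixed marginals, so they define channels in $\mathcal C_k$. Since $\chi$ is the Choi state in the Bell basis, the pairwise distances are at least $32^{-\ell}\ge k^{-5/2}$. This gives $K=2^{(4^\ell-1)^2}$. The two families together prove (c). $\square$

For example, at $\eta=k^{-6}/20000$, Theorem 1 reaches the accuracy in (c). The upper and lower bounds then differ by a factor $O(\log^2k)$.

### C. Two-round QPT from single-shot data

Single-shot data can reveal rare events directly. We use this through the following sampling step, taken from Refs. [14,15].

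**Lemma 1.** *For $\Lambda\in\mathcal C_k$, a fixed design of $O(\delta^{-2}\log k)$ runs gives a list $L$ with $|L|\le k^2$. With probability at least $0.99$, it contains every $u$ with $p(u)\ge\delta^2$.*

*Proof.* Prepare a uniformly random computational basis state $|y\rangle$, measure in the same basis, and record which bits flipped. For $u=(x,z)$, the vector $P_u|y\rangle$ equals $(-1)^{z\cdot y}|y\oplus x\rangle$ up to a phase independent of $y$. Averaging over $y$ removes all cross terms, so the flip pattern $x$ has probability $\sum_zp(x,z)$. The same experiment in the $X$ basis samples $z$.

Perform $\lceil\delta^{-2}\ln(200k)\rceil$ runs of each kind, and let $L$ be the product of the two observed sets. Each set has at most $k$ elements. A union bound gives the claim. $\square$

**Theorem 3.** *For $\Lambda\in\mathcal C_k$, two rounds with $O(k^3\delta^{-2}\log k)$ runs in total determine every element of $\chi$ to within $2\delta$, with probability at least $0.9$. Only single-qubit Pauli preparations and measurements are used. If $\chi$ has at most $s$ nonzero elements, diamond-norm error $\varepsilon$ takes $O(k^3s^2\varepsilon^{-2}\log k)$ runs.*

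*Proof.* Fix $c$, draw $(a,\psi)$ as in Eq. (4), and measure $P_{a+c}$ qubit by qubit. One such run gives an unbiased estimate of $\mu_c(u)$, of modulus one, for all $u$ at once.

In the first round, apply Lemma 1 and also perform $O(\delta^{-2}\log k)$ runs with $c=0$. By Hoeffding's inequality, these estimate $p(u)$ to within $\delta/4$ for all $u\in L$, with probability at least $0.99$. Let $H$ contain the labels whose estimate exceeds $\delta/2$. Then $|H|\le k$, and $H$ contains every $u\in L$ with $p(u)\ge\delta$.

In the second round, perform $O(\delta^{-2}\log k)$ runs for each of the at most $k^3$ shifts in $H+L$. With probability at least $0.99$, this estimates all elements in $H\times L$ and $L\times H$ to within $\delta$.

Suppose that $|\chi_{uv}|>\delta$ and $p(u)\ge p(v)$. Equation (1) gives $p(u)>\delta$ and $p(v)>\delta^2$, so $u\in H$ and $v\in L$. Every element that was not estimated therefore has modulus at most $\delta$.

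Set those elements to zero, together with all estimates of modulus at most $\delta$. Each error is now at most $2\delta$, and $\hat\chi$ vanishes wherever $\chi$ does. By Eq. (2), the diamond-norm error is at most $2s\delta$. $\square$

### D. One-round QPT from single-shot data

**Theorem 4.** *Let $w=\lfloor\log_2k\rfloor-1<n$ and $\varepsilon\le1/3$. The least number $N_1$ of runs with which a one-round protocol learns $\mathcal C_k$ with diamond-norm error $\varepsilon$ satisfies*

$$\frac{2}{81}\,\frac{2^{-w}}{\varepsilon^2}\binom nw\;\le\;N_1\;\le\;\frac{k^{2w+O(1)}}{\varepsilon^2}\sum_{j\le w}\binom nj .$$

*In particular, $N_1=\Theta(n^{w}/\varepsilon^2)$ for each fixed $k$. The lower bound allows arbitrary product inputs and single-qubit POVMs. The upper bound uses only Pauli preparations and measurements.*

The hard channels hide a coherent error behind $w$ of the qubits. To see it, one must read out whether those qubits suffered a $Z$ error while preserving the interference on all the others. A fixed design has to guess which qubits they are.

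*Proof of the lower bound.* Let $W$ be a set of $w$ qubits and $V$ its complement. Write $Z_A=\prod_{j\in A}Z_j$. Define

$$K_{A,\pm}=\frac{Z_A\big(I\pm i(-1)^{|A|}Z_V\big)}{\sqrt2},\qquad \Lambda_\pm(\rho)=2^{-w}\sum_{A\subseteq W}K_{A,\pm}\,\rho\,K_{A,\pm}^\dagger ,$$

and

$$\Lambda_{W,\gamma}=\tfrac{1+\gamma}2\Lambda_++\tfrac{1-\gamma}2\Lambda_-,\qquad0\le\gamma\le1 .$$

These are mixtures of unitaries involving $2^{w+1}\le k$ Pauli strings. The vectors $K_{A,\pm}|+\rangle^{\otimes n}$ are orthonormal, so $\|\Lambda_{W,\gamma}-\Lambda_{W,0}\|_\diamond\ge\gamma$.

Consider one run, with input $\bigotimes_j\rho_j$ and POVM elements $F_{j,o}$. For each qubit, define the functions

$$p_j^0(o)=\mathrm{Tr}(F_{j,o}\rho_j),\quad p_j^1(o)=\mathrm{Tr}(F_{j,o}Z\rho_jZ),\quad g_j(o)=\mathrm{Tr}(F_{j,o}Z\rho_j).$$

Put $\bar p_j=(p_j^0+p_j^1)/2$ and $\Delta_j=(p_j^0-p_j^1)/2$. The Cauchy–Schwarz inequality gives $|g_j|^2\le p_j^0p_j^1$. A subscript $W$ or $V$ will denote a product over that set. Expanding $\Lambda_{W,\gamma}$, the outcome distribution is

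$$q_\gamma=\bar p_W\,\frac{p_V^0+p_V^1}2-\gamma\,\Delta_W\,\mathrm{Im}\,g_V .$$

Define

$$\alpha_j=\sum_o\frac{\Delta_j^2}{\bar p_j}\in[0,1],\qquad \beta_j=\sum_o\sqrt{p_j^0p_j^1},$$

omitting outcomes with $\bar p_j=0$. A second use of Cauchy–Schwarz gives

$$\beta_j^2\le\sum_o\frac{p_j^0p_j^1}{\bar p_j}=1-\alpha_j,\qquad\text{so}\qquad\beta_j\le1-\frac{\alpha_j}2 .$$

We have $(\mathrm{Im}\,g_V)^2\le p_V^0p_V^1$ and $(p_V^0+p_V^1)/2\ge\sqrt{p_V^0p_V^1}$. The relative entropy therefore obeys

$$D(q_\gamma\|q_0)\le\sum\frac{(q_\gamma-q_0)^2}{q_0}\le\gamma^2\prod_{j\in W}\alpha_j\prod_{j\in V}\beta_j\le\gamma^22^w\prod_{j\in W}\frac{\alpha_j}2\prod_{j\in V}\Big(1-\frac{\alpha_j}2\Big).$$

The numbers $\alpha_j$ depend on the run but not on $W$. The final product is the probability that independent coins with biases $\alpha_j/2$ select exactly the set $W$. Its sum over $W$ is at most one. Averaged over $W$, each run thus contributes at most $\gamma^22^w/\binom nw$.

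Take $\gamma=3\varepsilon$. For every $W$, a successful protocol distinguishes $\Lambda_{W,\gamma}$ from $\Lambda_{W,0}$, so its two data distributions have total variation distance at least $1/3$. By Pinsker's inequality, their relative entropy is at least $2/9$. The design is independent of the channel, and given the design the runs are independent. Relative entropies therefore add, and averaging over $W$ gives

$$\frac29\le9\varepsilon^2\,2^wN_1\Big/\binom nw .\qquad\square$$

The upper bound needs two lemmas. The first uses the halving idea of Wigderson and Yehudayoff [22]; a related estimate appears in Ref. [16].

**Lemma 2.** *Let $Q\subseteq\{0,1\}^n$ satisfy $|Q|\le k/2$ and $|Q|<2^{r+1}$. Let $J$ be a set of coordinates on which the strings of $Q$ are distinct. For every $\nu:Q\to\mathbb C$, there are $T\subseteq J$ with $|T|\le r$ and a pattern $z$ such that*

$$\Big|\sum_{x\in Q:\,x|_T=z}\nu(x)\Big|\ge k^{-r}\max_x|\nu(x)| .$$

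*Proof.* We use induction on $r$. For $r=0$, the set $Q$ has at most one element. Let $r\ge1$, and let $x$ attain the maximum $\nu_{\max}$. If $|\sum\nu|\ge\nu_{\max}/2$, take $T=\emptyset$.

Otherwise, some $x'\ne x$ has $|\nu(x')|\ge\nu_{\max}/(2|Q|)\ge\nu_{\max}/k$. Split $Q$ according to a coordinate $j\in J$ on which $x$ and $x'$ differ. The smaller part has fewer than $2^r$ elements and contains $x$ or $x'$. Apply the induction hypothesis to that part and add $j$ to $T$. $\square$

**Lemma 3.** *Let $\rho$ be supported on at most $k$ vectors of a known product basis, and let $w=\lfloor\log_2k\rfloor-1$. A fixed design of single-qubit measurements on*

$$O\big(\delta^{-2}\log k\,\log(k/\beta)\big)\sum_{j\le w}\binom nj$$

*copies gives $\hat\rho$ with $\|\hat\rho-\rho\|_1\le3k^{w+3}\delta$, with probability at least $1-\beta$.*

*Proof.* Take the basis to be the computational one, and let $N_0=O(\delta^{-2}\log k\log(k/\beta))$. Measure $N_0$ copies in this basis, and let $\mathcal Y$ be the set of observed strings. With probability at least $1-\beta/2$, the frequencies estimate the diagonal to within $\delta$, and $\mathcal Y$ contains every $x$ with $\rho_{xx}\ge\delta^2$. By positivity, all elements outside $\mathcal Y\times\mathcal Y$ then have modulus at most $\delta$.

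For every set $T$ of at most $w$ qubits, measure another $N_0$ copies. Measure $Z$ on $T$, and an independent random choice of $X$ or $Y$ on each other qubit.

Fix two distinct strings of $\mathcal Y$. Let $D$ be the set where they differ, and let $y$ be the restriction of the first to $D$. Identifying $D$ with its indicator string, put

$$Q=\{x\in\mathcal Y:\ x|_D=y,\ x\oplus D\in\mathcal Y\}.$$

The sets $Q$ and $Q\oplus D$ are disjoint subsets of $\mathcal Y$. Hence $|Q|\le k/2<2^{w+1}$. Choose one distinguishing coordinate for each pair in $Q$. This gives a set $J$, disjoint from $D$, with $|J|\le k^2$.

For $T\subseteq J$ with $|T|\le w$ and a pattern $z$ on $T$, consider

$$\sum_{x:\ x|_D=y,\ x|_T=z}\rho_{x,x\oplus D}=\mathrm{Tr}\Big[\rho\,\Big(|z\rangle\langle z|_T\otimes\bigotimes_{j\in D}\frac{X_j-i(-1)^{y_j}Y_j}2\Big)\Big].\tag{9}$$

Each copy measured for $T$ gives an unbiased estimate of this sum, of modulus at most one. It is the indicator of outcome $z$ on $T$, times the product of the outcomes on $D$, times a factor $-i(-1)^{y_j}$ for each $j\in D$ measured in $Y$. There are at most $k^2(2k^2+1)^w$ such sums in all. By Hoeffding's inequality, all are estimated to within $\delta$ with probability at least $1-\beta/2$.

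The terms of Eq. (9) with $x\notin Q$ contribute at most $k\delta$. So the true values $\rho_{x,x\oplus D}$ on $Q$ reproduce all the estimated sums to within $(k+1)\delta$. Find any values on $Q$ that do so, which is a convex feasibility problem. Their difference from the true values has all these partial sums bounded by $2(k+1)\delta\le3k\delta$. By Lemma 2, each element has error at most $3k^{w+1}\delta$.

Set the elements outside $\mathcal Y\times\mathcal Y$ to zero. At most $k^2$ elements have nonzero error, which gives the trace-norm bound. $\square$

*Proof of the upper bound in Theorem 4.* Use Lemma 1 to obtain $L$. By Eq. (1), the elements of $\chi$ outside $L\times L$ have total modulus at most $k^2\delta$.

Independently, draw $M=O(k^8\log k)$ triples $(a_i,\psi_i,\lambda_i)$ as in Eq. (4). Each Pauli string maps $\psi_i$ to a vector of its own product basis. Thus $\rho_i=\Lambda(\psi_i)$ is supported on at most $k$ vectors of a known basis. Estimate each $\rho_i$ by Lemma 3, with $\beta=1/(100M)$. All of these runs are fixed in advance.

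For a list $\sigma=(\sigma_1,\dots,\sigma_M)$ of matrices, define a matrix on $L\times L$ by

$$G(\sigma)_{u,u+c}=\frac{\bar\omega_{c,u}}M\sum_i\lambda_i(-1)^{[a_i,u]}\,\mathrm{Tr}(P_cP_{a_i}\sigma_i).$$

Its elements have modulus at most $\max_i\|\sigma_i\|_1$. For a matrix $\xi$ on $L\times L$, let $\Lambda_\xi$ be the linear map with process matrix $\xi$, and put $\mathcal G\xi=G\big((\Lambda_\xi(\psi_i))_i\big)$.

By Eq. (4), the mean of $\mathcal G$ is the identity. It has at most $k^8$ coefficients, each an average of $M$ independent variables of modulus at most one. With probability at least $0.99$, all are within $1/(2k^4)$ of their means. In the operator norm induced by the maximum modulus of the elements, we then have $\|\mathcal G-1\|\le1/2$ and $\|\mathcal G^{-1}\|\le2$.

Output $\hat\chi=\mathcal G^{-1}G(\hat\rho_1,\dots,\hat\rho_M)$. Each $\hat\rho_i$ is within $k^2\delta+3k^{w+3}\delta$, in trace norm, of the output produced by the $L\times L$ block of $\chi$. Each element of that block is therefore recovered to within twice this amount. By Eq. (2),

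$$\|\hat\Lambda-\Lambda\|_\diamond\le2k^4(k^2+3k^{w+3})\delta+k^2\delta\le9k^{w+7}\delta .$$

Taking $\delta=\varepsilon/(9k^{w+7})$ gives the stated number of runs. The total failure probability is at most $0.03$. $\square$

The lower-bound channels are separated on the single input $|+\rangle^{\otimes n}$. Together with Lemma 3, this gives the same law $\Theta(n^w/\varepsilon^2)$ for nonadaptive single-qubit tomography of states supported on $k$ vectors of a known product basis.

### E. Comparison with earlier protocols

Table I collects the bounds.

**Table I.** Cost of learning $\mathcal C_k$, under the conditions of the cited theorems.

| Data | One round | Two rounds |
|---|---|---|
| Ensemble (data points) | at least $\eta^22^n/4$ (Theorem 2) | $O(k(n+k)\log k)$, optimal up to logarithms (Theorems 1 and 2) |
| Single-shot (runs) | $\Theta(n^{\lfloor\log_2k\rfloor-1}/\varepsilon^2)$ for fixed $k$ (Theorem 4) | $O(k^7\varepsilon^{-2}\log k)$ for all $n$ (Theorem 3) |

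The count $O(sn)$ used in Refs. [5–7] is conditional on the RIP. Theorem 2(a) shows that no fixed design attains it at constant or inverse-polynomial noise, even for $s=4$. Equation (8) shows why. The sensing matrix has elements $\mathrm{Tr}(O_iP_u\rho_iP_v)/\sqrt m$, and some column $(u,0)$ has norm at most $2^{-n/2}$. The RIP can hold only after an exponential rescaling, which also rescales the noise. This does not conflict with the few-qubit experiments, where the factor is small.

Theorem 1 needs no RIP assumption and avoids an optimization over $d^4$ variables. It bounds the distance to the actual process, whereas the fidelities in Ref. [7] refer to the ideal gate. For a full $k\times k$ block, as for a unitary error, we have $s=k^2$. The count is then $O((n\sqrt s+s)\log s)$, which is below $sn$ once $\sqrt s$ and $n$ are both large compared with $\log s$.

For single-shot data, the closest protocol with product operations is that of Zhou and Gong [14]. It learns the coefficients of a Lindbladian with sparsity $M_0$ and strength $\Gamma$ to accuracy $\delta$ in $\tilde O(\Gamma^2M_0^2/\delta^4)$ runs. Chen and Yu [15] reach $\delta^{-2}$ scaling with global Clifford operations. Theorem 3 builds on their sampling step and reaches $\delta^{-2}$ for channels with single-qubit operations. Theorem 4 shows that feedback cannot be dropped in this setting: for $k=n$, one round takes $n^{\Theta(\log n)}/\varepsilon^2$ runs, while two rounds take polynomially many.

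## IV. Concluding remarks

Sparsity makes process tomography scalable, provided that the configurations may depend on a first batch of results. With ensemble data, one such update reduces an exponential number of data points to a nearly optimal polynomial number. With single-shot local data, it reduces $\Theta(n^{\lfloor\log_2k\rfloor-1}/\varepsilon^2)$ runs to a number independent of $n$.

The constants have not been optimized, and we claim no saving for two or three qubits. The ensemble count does not include the pulses needed to prepare and read out high-weight product operators. The single-shot theorems assume exact sparsity and ideal preparation and readout. The optimal dependence on $k$ in those theorems remains open.
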